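\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sW}{\mathscr W}
\newcommand{\sX}{\mathscr X}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\wt}{\widetilde}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
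\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\title{A strong global Torelli theorem for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the locally trivial marked moduli space of a compact K\"ahler symplectic variety which need not be primitive, $\Q$-factorial or terminal. The only assumption is that the irreducible symplectic factors in a Beauville--Bogomolov decomposition have $b_2\geq 5$. Marked varieties with a K\"ahler class are classified up to isomorphism by their periods, and the periods that occur form the complement of finitely many monodromy orbits of walls in a homogeneous space. This extends the global Torelli theorem of Bakker and Lehn beyond the primitive case and makes it biregular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
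\tableofcontents

\section{Introduction}

In this paper a \emph{symplectic variety} is a connected normal compact K\"ahler space $X$ whose smooth locus carries a holomorphic symplectic form that extends to a resolution \cite{Bea00}. It is \emph{primitive} if $h^1(\sO_X)=0$ and $h^{2,0}(X)=1$.

Bakker and Lehn proved a global Torelli theorem for primitive symplectic varieties with $b_2\geq5$ \cite[Theorem 1.1]{BL22}, which we recall as Theorem \ref{BL} below. It recovers a marked variety from its period up to bimeromorphic equivalence. Two questions remain. Which varieties lie over a given period, up to \emph{isomorphism}? And what replaces the theorem if $X$ is not primitive, so that there is in general neither a Beauville--Bogomolov--Fujiki (BBF) form nor a period quadric? We answer both.

We first set up some notation. Let $X$ be any symplectic variety, of dimension $2n$. Put
\[
\Lambda:=H^2(X,\Z)_\tf,\qquad v(x):=\int_Xx^{2n},
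\]
where the subscript denotes the quotient by torsion. Consider pairs $(X',\mu)$ where $X'$ is joined to $X$ by a chain of locally trivial families of symplectic varieties and $\mu:H^2(X',\Z)_\tf\to\Lambda$ is a parallel transport along this chain. Their isomorphism classes form a connected component $\M$ of the marked moduli space. The \emph{monodromy group} $\Mon(\M)\subset\Aut(\Lambda,v)$ consists of the changes of marking which preserve $\M$.

Let $G$ be the identity component of the group of linear automorphisms of $\Lambda_\R$ which preserve $v$ up to a scalar. Let $p_X$ be the Hodge structure on $\Lambda$ and $\kappa_X$ a K\"ahler class. We define
\[
\Omega:=G\cdot p_X,\qquad \sC:=G\cdot(p_X,\kappa_X),
\]
and write $\sC_p\subset\Lambda_\R$ for the fiber of $\sC$ over $p\in\Omega$. For primitive $X$, these are the usual period domain and its bundle of positive cones. For $\delta\in\Lambda^\vee$ we set
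\[
\delta^\perp:=\{(p,\kappa)\in\sC\mid \delta(H^{2,0}_p)=0,\ \delta(\kappa)=0\}.
\]

By the decomposition theorem \cite[Theorem A]{BGL22}, some finite quasi-\'etale cover of $X$ is a product $T\times\prod_iY_i$ of a complex torus and irreducible symplectic varieties. Our hypothesis is that
\begin{equation}\label{hyp}\tag{$*$}
\text{for some such cover, $b_2(Y_i)\geq5$ for all $i$.}
\end{equation}
It holds for every primitive symplectic variety with $b_2\geq5$ (see Step 1 of Section \ref{sec general}). It also holds for all finite symplectic quotients of products of tori and known hyperk\"ahler manifolds, including the quotients with $b_2=3$ or $4$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a symplectic variety satisfying \eqref{hyp}.
\begin{enumerate}
\item The group $\Mon(\M)$ has finite index in $\Aut(\Lambda,v)$.
\item There is a finite union $\Delta\subset\Lambda^\vee$ of $\Mon(\M)$-orbits such that taking periods gives a bijection
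\[
\{(X',\mu,\kappa)\mid (X',\mu)\in\M,\ \kappa\text{ a K\"ahler class on }X'\}\ \longrightarrow\ \sC\smallsetminus\bigcup_{\delta\in\Delta}\delta^\perp .
\]
The walls $\delta^\perp$ form a locally finite family of submanifolds of real codimension $3$.
\item The period map $P:\M\to\Omega$ is a surjective local isomorphism which identifies $\Omega$ with the Hausdorff reduction of $\M$. For every $p\in\Omega$, taking K\"ahler cones gives a bijection between $P^{-1}(p)$ and the set of chambers into which the walls cut $\sC_p$.
\item The varieties in a fiber of $P$ are pairwise bimeromorphic and fall into finitely many isomorphism classes.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $X$ satisfy \eqref{hyp}, and let $\phi:H^2(X',\Z)_\tf\to H^2(X,\Z)_\tf$ be a locally trivial parallel transport operator which respects the Hodge structures. Then $X$ and $X'$ are bimeromorphic. Moreover, $\phi$ is induced by an isomorphism if and only if it sends some K\"ahler class to a K\"ahler class.
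\end{corollary}

Note that the second cohomology suffices even when $H^1(X,\Q)\neq0$. One would like to have the theorem without \eqref{hyp}. We do not prove this: irreducible factors with $b_2=3$ or $4$ are out of reach of the unipotent flows that we use.

For hyperk\"ahler manifolds, the description of the fibers of $P$ rests on twistor families and on the deformation theory of rational curves. For projective varieties one can contract and flop extremal rays. We need a substitute for both on a singular non-projective variety, whose curves may well lie in the singular locus. The first ingredient is a purity theorem, which needs no assumption on $b_2$.

\begin{theorem}\label{wall}
Let $(X,\mu)\neq(X',\mu')$ be inseparable marked primitive symplectic varieties with period $p$ and BBF form $q$. Let $X_s$ and $X'_s$ be their small locally trivial deformations with period $s$. Then there is a class $\delta\in\Lambda$ with $q(\delta)<0$ and $q(\delta,p)=0$ which has the following property. For every $s$ near $p$ with $q(\delta,s)=0$, the form $q(\delta,\cdot)$ is negative on the K\"ahler cone of $X_s$ and positive on that of $X'_s$.
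\end{theorem}

The proof of Theorem \ref{main} then has three parts.
\begin{enumerate}
\item[(i)] For Theorem \ref{wall}, we show that the two Kuranishi families are bimeromorphic, and that the graph has isotropic fibers over the base. It is therefore equidimensional, and its exceptional divisors lie over hypersurfaces.
\item[(ii)] Recurrence of unipotent flows shows that the K\"ahler cones in a fiber of $P$ accumulate at every isotropic class. Joining such classes by chords in a transcendental direction, we find that they fill a dense subset of the positive cone. This produces the required non-projective models without constructing any flop.
\item[(iii)] Since the walls have codimension $3$, their complement is simply connected. This allows us to transport finite group actions, and to pass from the factors $Y_i$ to $X$.
\end{enumerate}

\subsection*{Previous work}
For K3 surfaces, Theorem \ref{main} is classical; see \cite{BR75,Loo81}. For hyperk\"ahler manifolds it combines work of Huybrechts \cite{Huy99}, Verbitsky \cite{Ver13}, Markman \cite{Mar11}, Markman--Yoshioka \cite{MY15} and Amerik--Verbitsky \cite{AV15,AV20}. The closest singular result is \cite[Theorem 1.3]{BL21}. It describes the fibers of $P$ by chambers when $b_2\geq 5$ and $X$ is resolved by a hyperk\"ahler manifold. Orbifolds are treated by Menet and Menet--Rie\ss\ \cite{Men20,MR20}. Lehn--Mongardi--Pacienza \cite{LMP24} study the cones and the birational models of projective $\Q$-factorial terminal varieties. All of these concern primitive varieties.

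We take the theorem of \cite{BL22} as an input. The use of Ratner theory on period domains is due to Verbitsky \cite{Ver15}, and the finiteness of $\Delta$ is deduced as in \cite{AV20}. Lemma \ref{neg} is a variant of the Matsusaka--Mumford argument, cf.\ \cite{Fuj81}. Bounding dimensions by isotropy is the mechanism behind the semismallness of symplectic resolutions \cite{Kal06}. The treatment of group actions through invariant periods goes back to Nikulin \cite{Nik79}.

\subsection*{Outline}
Section \ref{sec prelim} collects the results we quote. In Section \ref{sec wall} we prove Theorem \ref{wall}, and in Section \ref{sec prim} we determine the K\"ahler cones of primitive symplectic varieties. Section \ref{sec cover} deals with covers and group actions. The proof of Theorem \ref{main} is completed in Section \ref{sec general}.

\subsection*{Notation and Conventions}
A \emph{family} is a proper locally trivial morphism onto a connected complex manifold whose fibers are symplectic varieties. Markings are used to identify second cohomology groups with $\Lambda$ and are usually suppressed. A \emph{marked isomorphism} is one that induces the identity of $\Lambda$. Curves are compact.

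\section{Preliminaries}\label{sec prelim}

\subsection{Families and periods}\label{sub fam}
A family $\sX\to S$ has a canonical simultaneous resolution $\wt\sX\to\sX$ with K\"ahler fibers, to which isomorphisms lift \cite[Lemma 4.9]{BL22}. Over a ball it is topologically trivial, compatibly with the regular locus \cite[Proposition 5.1]{AV21}.

Until the end of Section \ref{sec prim}, all symplectic varieties are primitive. The BBF form $q$ then has signature $(3,b_2-3)$, the form $v$ is a positive multiple of $q^n$, and
\[
\Omega=\{[\sigma]\in\mathbb P(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
\]
We identify $\Lambda_\Q$ with its dual by $q$. For $p=[\sigma]$ we put
\[
\Pi_p:=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle,\qquad N_p:=\Lambda_\Q\cap\Pi_p^\perp,\qquad T_p:=N_p^\perp\subset\Lambda_\Q .
\]
Thus $T_p$ is the smallest rational subspace whose real span contains $\Pi_p$. The pairs $(p,\kappa)$ with $\kappa\in\Pi_p^\perp$ and $q(\kappa)>0$ form a manifold with two components, one of which is $\sC$.

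The locally trivial Kuranishi family of $X$ is universal at each point, and the period map identifies its base with an open subset of $\Omega$ \cite[Theorem 4.7, Corollary 4.11, Proposition 5.5]{BL22}. Moreover $H^0(X,T_X)=0$ \cite[Lemma 4.6]{BL22}. Hence an automorphism of a family over its base which is trivial on one fiber is trivial. We refer to this as \emph{rigidity}.

\begin{theorem}[{\cite[Theorem 1.1]{BL22}}]\label{BL}
If $\rk\Lambda\geq5$, then $\Mon(\M)$ has finite index in $\Or(\Lambda)$. The map $P$ is bijective over very general points, and the points in any fiber are inseparable and bimeromorphic. Its image contains every $p$ with $\dim T_p\geq3$. It is all of $\Omega$ if $X$ is $\Q$-factorial and terminal, and then so is every member of $\M$.
\end{theorem}

\subsection{Further results we use}\label{sub facts}
\begin{enumerate}
\item[(a)] \emph{Negativity} \cite[Lemma 1.3]{Wan21}. Let $h$ be a proper bimeromorphic morphism of normal complex spaces and $E$ an $h$-exceptional $\R$-Cartier divisor. If $E\cdot C\leq0$ for all contracted curves $C$, then $E$ is effective.
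\item[(b)] \emph{Symplectic leaves} \cite[Theorem 2.3, Lemma 2.9]{Kal06}, \cite[Remark 3.6]{BL22}. A symplectic variety $(X,\sigma)$ has a finite stratification by symplectic manifolds $(S,\sigma_S)$. If a manifold maps to $\wt X$ with image over $S$, the pullbacks of $\sigma$ and $\sigma_S$ to it agree.
\item[(c)] \emph{The singular Demailly--P\u aun criterion} \cite[\S2]{DHP24}; see also \cite{Vu26}. On a normal compact K\"ahler space, a class $\alpha$ in the closure of the K\"ahler cone is K\"ahler if $\int_V\alpha^{\dim V}>0$ for all subvarieties $V$.
\item[(d)] \emph{Recurrence} \cite{Rat91}. Let $\Gamma$ be a lattice in $\SO(\Lambda_\R)^\circ$ and $u_t$ a unipotent one-parameter subgroup. Every $u_t$-orbit in $\Gamma\backslash \SO(\Lambda_\R)^\circ$ equidistributes in its closure. In particular $\gamma_iu_{t_i}\to1$ for some $t_i\to\infty$ and $\gamma_i\in\Gamma$.
\item[(e)] \emph{Density of walls} \cite{AV20}. Let $\rk\Lambda\geq5$, let $\Gamma\subset\Or(\Lambda)$ have finite index, and let $R$ be a $\Gamma$-invariant set of primitive vectors of negative square. If $R/\Gamma$ is infinite, the positive $3$-spaces orthogonal to some element of $R$ are dense among all positive $3$-spaces.
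\end{enumerate}

We also need the stability of K\"ahler forms with control of their class. The argument is standard.

\begin{lemma}\label{open}
Let $f:\sX\to S$ be a marked family. The pairs $(s,\kappa)$ with $\kappa$ K\"ahler on $X_s$ form an open subset of the bundle of real $(1,1)$-classes.
\end{lemma}

\begin{proof}
Let $S$ be a small ball with center $0$. Cover $\sX$ by Stein product charts $V_a\times S$, finely enough that $\Lambda_\R$ is represented linearly by constant \v Cech cocycles $c(x)$. Let $e_j$ be a holomorphic frame of
\[
F^1=\ker(\Lambda\otimes\sO_S\to R^2f_*\sO_\sX).
\]
Then $c(e_j)$ is the coboundary of a holomorphic cochain $h^j$. For a real $(1,1)$-class $\kappa=\sum k_je_j(s)$, the cochain $\operatorname{Im}\sum k_jh^j|_{X_s}$ is a pluriharmonic cocycle with class $\kappa$. A partition of unity on $\sX$ splits it into local potentials $\varphi_a^{s,\kappa}$ which depend smoothly on $(s,\kappa)$.

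Suppose $\kappa_0$ is K\"ahler on $X_0$. Since $H^1(\sO_{X_0})=0$, there is a smooth function $u$ on $X_0$ such that all $\varphi_a^{0,\kappa_0}+u$ are strictly plurisubharmonic. Extend $u$ to $\sX$. On slightly smaller charts, the functions $\varphi^{s,\kappa}_a+u$ remain strictly plurisubharmonic for $(s,\kappa)$ near $(0,\kappa_0)$.
\end{proof}

\section{Inseparability and walls}\label{sec wall}

No assumption on $b_2$ is made in this section. Let $\sX,\sX'$ be marked families over a manifold $D$. We call a bimeromorphic map $\Phi:\sX\dashrightarrow\sX'$ over $D$ \emph{admissible} if it is a marked isomorphism over a dense Zariski open subset $D^\circ$. The two period maps then agree.

We study such a map near a point $0\in D$, and take $D$ to be a small ball around it. Resolve $\Phi$ by a manifold $\sW$ which is projective over $\wt\sX$ and also maps to $\wt\sX'$. Write
\[
a:\sW\to\sX,\qquad a':\sW\to\sX',\qquad g:\sW\to D .
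\]
The letter $E$ will run over the $a$-exceptional prime divisors contained in $g^{-1}(D\smallsetminus D^\circ)$. Finitely many of them meet $g^{-1}(0)$, and we discard the others by shrinking $D$.

\begin{lemma}\label{neg}\
\begin{enumerate}
\item $\Phi$ is an isomorphism in codimension one.
\item There are $\delta_E\in\Lambda_\Q$ such that $a^*x-a'^*x=\sum_Eq(\delta_E,x)[E]$ for all $x\in\Lambda_\C$.
\item If $\delta_E\neq0$ and $t\in g(E)$, then $\delta_E$ is of type $(1,1)$ at $t$. It is negative on the K\"ahler cone of $X_t$ and positive on that of $X'_t$.
\item If all $\delta_E$ vanish, $\Phi$ is an isomorphism over a neighborhood of $0$. This is the case if the K\"ahler cones of $X_0$ and $X_0'$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose relative symplectic forms $\sigma,\sigma'$ with the same classes and a holomorphic volume form $dt$ on $D$. The holomorphic forms $\sigma^n\wedge dt$ on $\wt\sX$ and $\sigma'^n\wedge dt$ on $\wt\sX'$ correspond under $\Phi$. A prime divisor of $\sX$ over $D\smallsetminus D^\circ$ is the preimage $\sX_H$ of a prime divisor $H\subset D$, and the first form does not vanish along it. So it is not exceptional over the manifold $\wt\sX'$. It must therefore correspond to $\wt\sX'_H$, the only divisor over $H$. The same applies to $\Phi^{-1}$. In particular, every $E$ is $a'$-exceptional.

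(2) Let $x\in\Lambda$ and $\beta=a^*x-a'^*x$. Over $D^\circ$ the class $x-\Phi^*x$ vanishes on the fibers. These have $b_1=0$, so $\beta$ restricts to $g^*\gamma$ for some $\gamma\in H^2(D^\circ,\Q)$. Choose $y\in\Lambda$ with $v(y)\neq0$. The Gysin image $g_*(\beta\cup a^*y^{2n})$ lies in $H^2(D,\Q)=0$ and restricts to $v(y)\gamma$. Hence $\gamma=0$.

It follows that $\beta$ is a rational combination of the divisorial components of $g^{-1}(D\smallsetminus D^\circ)$. The divisors $g^*H$ are cohomologically trivial, so we can use them to remove the strict transforms of the $\sX_H$. Do this for a basis of $\Lambda$ and extend linearly.

(3) Let $U\subset\Lambda_\R$ be the set of classes whose $(1,1)$-part at $t$ is K\"ahler on $X'_t$. By Lemma \ref{open}, each $x\in U$ has positive degree on all curves in the fibers of $\sX'$ near $t$. Over a neighborhood of $t$, the divisor $\sum q(\delta_E,x)E$ is thus nonpositive on $a$-contracted curves. By negativity, $q(\delta_E,x)\geq0$.

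The set $U$ is open, and is invariant under translation by the real classes of type $(2,0)+(0,2)$ at $t$. So $\delta_E$ is orthogonal to these classes, and it is strictly positive on $U$. The assertion for $X_t$ follows in the same way from negativity for $a'$.

(4) If $a^*=a'^*$ on $\Lambda$, then $a$ and $a'$ contract the same curves, since the fibers of both families are K\"ahler. The fibers of $a$ and $a'$ are Moishezon, so the graph of $\Phi$ is finite over both $\sX$ and $\sX'$. These spaces are normal, so $\Phi$ is an isomorphism. The last statement follows from (3).
\end{proof}

\begin{proposition}\label{extend}
Let $X,X'$ be marked varieties with the same period $p$. Let $\sX,\sX'$ be their Kuranishi families over a small ball $B\subset\Omega$ around $p$. Every marked isomorphism $X_b\to X'_b$ with $b\in B$ extends to an admissible map $\Phi:\sX\dashrightarrow\sX'$ which is an isomorphism near $b$.

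If the K\"ahler cones of $X$ and $X'$ meet, then $B$ can be chosen so that all these extensions are isomorphisms.
\end{proposition}

\begin{proof}
By universality the isomorphism extends over a neighborhood of $b$, and it lifts to the resolutions. Its graphs give a local section of the relative Barlet space of $\wt\sX\times_B\wt\sX'\to B$. Let $S$ be an irreducible component containing this section.

Locally on $B$ the fibers carry smoothly varying K\"ahler metrics, for which the volume of a cycle depends only on its homology class. So $S\to B$ is proper by Bishop's theorem, cf.\ \cite{Lie78}. Cycles near a graph are graphs, and the fibers have no vector fields, so $S\to B$ is generically finite. Let $B'\to B$ be the finite part of the Stein factorization of the normalization of $S$. The universal cycle defines a bimeromorphic map $\Phi:\sX_{B'}\dashrightarrow\sX'_{B'}$. It is a marked isomorphism over a nonempty open subset, hence over a dense Zariski open subset, of $B'$.

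We claim that $B'\to B$ is unramified in codimension one. Otherwise, near a general point of a ramification divisor $H$, it is the quotient of a ball $D$ by a rotation $\tau\neq\id$ which fixes $H$ pointwise. The map $\Phi^{-1}\circ\tau^*\Phi$ is an admissible self-map of $\sX_D$, hence an automorphism by Lemma \ref{neg}(4). By Lemma \ref{neg}(1) it is the identity over $H$, so by rigidity it is the identity. Then $t$ and $\tau t$ define the same cycle for general $t\in D$, contrary to the construction of $B'$.

The complement of an analytic subset of codimension two in $B$ is simply connected. Thus $B'=B$. For the last statement, choose $B$ by Lemma \ref{open} so that the K\"ahler cones of $X_s$ and $X'_s$ meet for all $s\in B$, and apply Lemma \ref{neg}(4) at each point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
By inseparability and Proposition \ref{extend}, there is an admissible map $\Phi$ between the Kuranishi families over $B$. We apply Lemma \ref{neg} at $p$. Let $\sZ\subset\sX\times_B\sX'$ be the graph of $\Phi$.

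\smallskip\noindent\emph{Step 1.} The fiber $\sZ_p$ has dimension at most $2n$.

Let $\sigma,\sigma'$ be symplectic forms on $X,X'$ with the same class $x\in\Lambda_\C$. By Lemma \ref{neg}(2) and (3), we have $a^*x=a'^*x$ on $\sW$. Let $V$ be an irreducible component of $\sZ_p$, and let $V'$ be a K\"ahler resolution of a component of $\sW_p$ which dominates $V$. The holomorphic form $\sigma-\sigma'$ on $\wt X\times\wt X'$ pulls back to a cohomologically trivial form on $V'$, hence to zero.

The general point of $V$ lies in a product $S\times S'$ of strata. By \ref{sub facts}(b), $V$ is isotropic there for the symplectic form $\sigma_S-\sigma'_{S'}$. Therefore $\dim V\leq\frac12\dim(S\times S')\leq2n$.

\smallskip\noindent\emph{Step 2.} Some $E$ with $\delta_E\neq0$ maps onto a divisor in $\sZ$.

The marked varieties are distinct, so not all $\delta_E$ vanish. For $x\in\Lambda$, the divisor $\sum q(\delta_E,x)E$ is numerically trivial over the normalization of $\sZ$. If it were exceptional over this normalization, it would be zero by negativity. This proves the claim.

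\smallskip\noindent\emph{Step 3.} Conclusion.

Take $E$ as in Step 2. Its image in $\sZ$ has pure dimension $2n+\dim B-1$ and meets $\sZ_p$. By Step 1, the analytic set $g(E)$ has dimension at least $\dim B-1$ at $p$. By Lemma \ref{neg}(3) it is contained in the smooth hypersurface $\{s\mid q(\delta_E,s)=0\}$. So the two agree near $p$, and Lemma \ref{neg}(3) gives the asserted signs.

Finally, $\delta_E$ takes both signs on $\sC_p$, so $q(\delta_E)<0$. Let $\delta$ be a positive multiple of $\delta_E$ lying in $\Lambda$.
\end{proof}

\section{K\"ahler cones of primitive symplectic varieties}\label{sec prim}

In this section $\rk\Lambda\geq5$. Let $\sK\subset\sC$ be the set of pairs $(p,\kappa)$ such that $\kappa$ is K\"ahler on some member of $\M$ with period $p$, and let $\sK_p$ be its fiber over $p$. The set $\sK$ is invariant under $\Mon(\M)$, and it is open by Lemma \ref{open}. Define
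\[
\Delta:=\{\delta\in\Lambda\text{ primitive}\mid q(\delta)<0,\ \delta^\perp\cap\sK=\emptyset\}.
\]

\begin{theorem}\label{prim}
The set $\Delta$ is a finite union of $\Mon(\M)$-orbits, and its walls are locally finite. For every $p\in\Omega$, taking K\"ahler cones gives a bijection between $P^{-1}(p)$ and the chambers of $\sC_p$.
\end{theorem}

The main point is that $\sK_p$ is dense in $\sC_p$. We prepare this with three lemmas. We identify $\bigwedge^2\Lambda_\R$ with $\mathfrak{so}(\Lambda_\R)$ by $(y\wedge z)(x)=q(y,x)z-q(z,x)y$.

\begin{lemma}\label{boundary}
If $\sK_p\neq\emptyset$, then the closure of $\sK_p$ contains $\partial\sC_p$.
\end{lemma}

\begin{proof}
Let $\kappa\in\sK_p$ and $0\neq\xi\in\partial\sC_p$. Since $\rk\Lambda\geq5$, there is a vector $y$ orthogonal to $\Pi_p$ and $\xi$ with $q(y)<0$. The unipotent group $u_t=\exp(t\,\xi\wedge y)$ fixes $p$, and
\[
t^{-2}u_t\kappa\longrightarrow-\tfrac12q(y)q(\kappa,\xi)\,\xi\qquad(t\to\infty),
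\]
which is a positive multiple of $\xi$. By Theorem \ref{BL} and \ref{sub facts}(d), there are $t_i\to\infty$ and $\gamma_i\in\Mon(\M)$ with $\gamma_iu_{t_i}\to1$. For large $i$ we have $\gamma_iu_{t_i}(p,\kappa)\in\sK$, and hence $u_{t_i}\kappa\in\sK_p$.
\end{proof}

\begin{lemma}\label{rank3}
Suppose that $\dim T_p=3$, and that the line $T_{p,\R}\cap\Pi_p^\perp$ is spanned by a vector $w\in\overline{\sC_p}$. Then $\sK_p+\R_{\geq0}w\subset\sK_p$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler class on a member $X'$ with period $p$, and let $V\subset X'$ be a subvariety of dimension $d$. The polynomial $f(x)=\int_Vx^d$ is rational, and is invariant under the rotations of $\Pi_p$. Its annihilator in $\bigwedge^2T_{p,\R}$ is therefore a rational subspace containing $\bigwedge^2\Pi_p$. The plane $\Pi_p$ is not rational, so this subspace also contains $e\wedge w$ for some $e\in\Pi_p$ with $q(e)=1$.

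The flow of $e\wedge w$ preserves the affine plane $\{\omega+te+sw\}$. It is transitive on each of the conics
\[
t^2+2s\,q(\omega,w)+s^2q(w)=c,\qquad c\geq0,
\]
which are ellipses or parabolas because $q(\omega,w)>0$ and $q(w)\geq0$. So for every $s\geq0$ there is a real number $t$ with $f(\omega+sw)=f(\omega+te)$. Write $e=\sigma+\bar\sigma$ with $\sigma$ of type $(2,0)$. Computing on a resolution of $V$, we find
\[
f(\omega+te)=\sum_{j\geq0}\binom d{2j}\binom{2j}jt^{2j}\int_V\omega^{d-2j}(\sigma\bar\sigma)^j\ \geq\ \int_V\omega^d>0 .
\]
By \ref{sub facts}(c), the ray $\omega+\R_{\geq0}w$ never leaves the K\"ahler cone.
\end{proof}

\begin{lemma}\label{rank2}
If $\dim T_p=2$, then $\sK_p$ contains every $\kappa\in\sC_p$ which lies in no rational hyperplane of $N_{p,\R}=\Pi_p^\perp$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose a projective member $X_0$ of $\M$ \cite[Corollary 6.11]{BL22} and a $\Q$-factorial terminalization $Y_0\to X_0$. This embeds $\Lambda$ into $\Lambda'=H^2(Y_0,\Z)_\tf$, isometrically after scaling. Let $\M'$ be the component containing $Y_0$. By \cite[Proposition 5.22]{BL22}, the morphism $Y_0\to X_0$ deforms over a nonempty open subset $O\subset\Omega$.

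The elements $\gamma\in\Mon(\M)$ with $\gamma\oplus\id_{\Lambda^\perp}\in\Mon(\M')$ form a subgroup of finite index in $\Or(\Lambda)$. The translates of $O$ under it form a dense open subset $O'\subset\Omega$ \cite[Proposition 8.5]{BL22}. By Theorem \ref{BL}, all members of $\M$ and of $\M'$ with a given period $s\in O'$ are bimeromorphic.

\smallskip\noindent\emph{Step 2.} We find a member of $\M'$ with period $p$ on which $\kappa$ is nef. By Theorem \ref{BL} there is a member $Y$ with period $p$. It is projective and $\kappa$ is big on it, by \cite[Theorem 6.9]{BL22} and its proof.

The reflections in prime divisors of negative square are monodromy operators \cite[\S3]{LMP24}. They generate a discrete group of isometries of the positive cone. Fix an ample class $A$. After changing the marking, we may assume that $q(\cdot,A)$ attains its minimum on the orbit of $\kappa$ at $\kappa$ itself. Then $q(\kappa,E)\geq0$ for every prime divisor $E$ of negative square.

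Represent a small positive multiple of $\kappa$ by a klt boundary and run the minimal model program \cite{BCHM10}. A divisor $E$ contracted by one of its steps would be orthogonal to all classes pulled back from the target. It would thus satisfy $q(E)<0$ and $q(\kappa,E)<0$, which is impossible. So the program is an isomorphism in codimension one. Such a map between projective $\Q$-factorial terminal varieties induces a parallel transport operator, by \cite[Theorem 6.16]{BL22}; see also \cite[\S1]{OPR23}. We may therefore assume that $\kappa$ is nef on $Y\in\M'$.

\smallskip\noindent\emph{Step 3.} By \cite[Theorem 3.9.1]{BCHM10}, $\kappa$ is the pullback of an ample $\R$-class under a birational morphism $Y\to X'$ onto a primitive symplectic variety. The real span of $H^2(X',\Q)\subset\Lambda'_\Q$ contains $\Pi_p$ and $\kappa$. By the choice of $\kappa$, the space $H^2(X',\Q)$ contains $\Lambda_\Q$. By \cite[Proposition 5.22]{BL22} we may deform $Y\to X'$ to a very general period $s\in O'$ near $p$.

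By Lemma \ref{open}, $X'_s$ has a K\"ahler class in $\sC_s\subset\Lambda_\R$. A curve on $X'_s$ would define a rational linear form vanishing on $s$, hence on $\Lambda$. So $X'_s$ contains no curves, and for the same reason neither does the member $X_s$ of $\M$ with period $s$. The two are bimeromorphic by Step 1, and hence isomorphic, cf.\ the proof of \cite[Corollary 6.15]{BL22}.

In particular $H^2(X',\Q)=\Lambda_\Q$. The isomorphism induces an automorphism of $\Lambda_\Q$ with the very general line $s$ as an eigenline, so it induces a scalar. This scalar preserves $v$ and $\sC_s$, and thus equals $1$. Therefore $X'_s$, and with it $X'$, belongs to $\M$.
\end{proof}

\begin{proposition}\label{dense}
For every $p\in\Omega$, the set $\sK_p$ is dense in $\sC_p$.
\end{proposition}

\begin{proof}
Put $W=T_{p,\R}\cap\Pi_p^\perp$. If $W=0$, apply Lemma \ref{rank2}. Otherwise $\sK_p\neq\emptyset$ by Theorem \ref{BL}, so Lemma \ref{boundary} applies. Let $U\subset\sC_p$ be nonempty and open.

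Suppose first that $W$ contains a vector $w$ with $q(w)<0$. The open set $U+\R_{>0}w$ meets $\partial\sC_p$, so it meets $\sK_p$. Hence
\[
U':=\{x\in U\mid x+sw\in\sK_p\text{ for some }s>0\}
\]
is nonempty and open. For the same reason $U'-\R_{>0}w$ meets $\sK_p$. We obtain $x\in U$ and $s,s'>0$ such that $x+sw$ and $x-s'w$ are K\"ahler on members of $P^{-1}(p)$. These two classes have the same pairing with every element of $N_p$. By Theorem \ref{wall}, the two members coincide, and so $x\in\sK_p$ by convexity.

If $W$ contains no negative vector, it is a line spanned by some $w\in\overline{\sC_p}$, because $\Pi_p^\perp$ is Lorentzian. Then $U-\R_{>0}w$ meets $\partial\sC_p$, hence $\sK_p$. By Lemma \ref{rank3}, $U$ meets $\sK_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
The positive $3$-spaces $\Pi_p+\R\kappa$ with $(p,\kappa)\in\sK$ form a nonempty open set, and none of them is orthogonal to an element of $\Delta$. By \ref{sub facts}(e), $\Delta$ consists of finitely many orbits. So $q$ is bounded on $\Delta$, and the walls are locally finite.

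Next let $\delta$ be a class provided by Theorem \ref{wall}, scaled to be primitive. We claim that $\delta\in\Delta$. The set
\[
\Omega_\delta^\circ:=\{s\in\Omega\mid N_s=\Q\delta\}
\]
is the complement of countably many hypersurfaces in the connected complex manifold $\{s\mid q(\delta,s)=0\}$. It is therefore connected and dense there.

For $s\in\Omega^\circ_\delta$, any two members of $P^{-1}(s)$ have K\"ahler cones on opposite sides of $\delta$, by Theorem \ref{wall}. By Proposition \ref{dense}, exactly one of the following holds: either there is one member, and it has a K\"ahler class orthogonal to $\delta$; or there are two, and neither has. The first condition is open by Lemma \ref{open}, and the second is open by Theorem \ref{wall}. The second occurs by the choice of $\delta$, so it holds on all of $\Omega_\delta^\circ$. As $\sK$ is open, $\sK\cap\delta^\perp=\emptyset$. This proves the claim.

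Now fix $p$. Each K\"ahler cone lies in a chamber, by the definition of $\Delta$. By the claim, distinct members of $P^{-1}(p)$ give distinct chambers. By Proposition \ref{dense}, every chamber contains a K\"ahler cone which is dense in it. Both sets are open and convex, so they are equal.
\end{proof}

\section{Covers and group actions}\label{sec cover}

From now on symplectic varieties need not be primitive. Recall that $Y$ is \emph{irreducible symplectic} if on each of its quasi-\'etale covers the symplectic form generates the algebra of reflexive forms. Such a variety is primitive. We call a symplectic variety \emph{split} if it is a product of a torus and irreducible symplectic varieties.

\subsection{Covers and quotients in families}\label{sub quot}
Let $\sX$ be a family over a ball. A quasi-\'etale cover of one fiber extends over the regular locus of $\sX$ by topological triviality, and then over $\sX$ by the Grauert--Remmert theorem. The extension is a product over each product chart, so it is again a family. The numbers of reflexive forms are Hodge numbers of a simultaneous resolution, and hence are constant in families. It follows that irreducibility is preserved in families.

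Conversely, the quotient of a family by a finite group acting symplectically on the fibers is a family. Its fibers are symplectic by \cite[Proposition 2.4]{Bea00}. It is locally trivial because local lifts of vector fields from the base can be averaged. Finally, a class on a finite quotient is K\"ahler if and only if its pullback is; see \cite{Var89} and \cite[\S3]{GK20}.

\begin{lemma}\label{split}\
\begin{enumerate}
\item A quasi-\'etale map between split varieties is a product of maps between the factors, up to their order.
\item Every split quasi-\'etale cover of $X$ is dominated by a split Galois one.
\item If one fiber of a family is split, then locally on the base it is a product of a family of tori and families of irreducible symplectic varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a quasi-\'etale cover of a split variety $Z_1=T\times\prod_{i\geq1}Y_i$. Let $\sF_0,\sF_1,\dots$ be the foliations on $Z$ given by the factors. Since $Z$ is dominated by a product of covers of the factors, it has the same reflexive forms and vector fields as $Z_1$.

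This shows that the foliations are intrinsic to $Z$, up to order. Indeed, $\sF_0$ is spanned by the vector fields. The $2$-forms annihilated by all vector fields are the combinations of the symplectic forms $\sigma_i$ of the $Y_i$. Among the nonzero ones, the multiples of a single $\sigma_i$ are those whose kernel is maximal for inclusion. Lastly, $\sF_i$ is the common kernel of the $1$-forms and of the $\sigma_k$ with $k\neq i$. This proves (1).

(2) Write $\prod_{i\geq0}\pi_i\subset\pi:=\pi_1(X^\reg)$ for the subgroup given by a split cover $Z_1$. Let $K$ be its normal core, with associated cover $Z$. The group $K_i=K\cap\pi_i$ is normal in $K$, and is the image of the fundamental group of a general leaf of $\sF_i$. The deck group of $Z\to X$ permutes the foliations, so conjugation by $\pi$ permutes the $K_i$. Thus $\prod K_i$ is normal of finite index in $\pi$, and the associated cover is split.

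(3) By the K\"unneth formula, the first-order locally trivial deformations of $Z_1$ are the direct sum of those of its factors. The product of the Kuranishi families of the factors therefore has a smooth base and a bijective Kodaira--Spencer map. So it is the Kuranishi family of $Z_1$, and the assertion holds near each split fiber.

It remains to see that the split fibers $Z_s$ form a closed set. Let $s_0$ be a limit point. By (2) and the above, near $s_0$ we can write $Z_s=Z'_s/F$ for a product family $Z'_s$ and a finite group $F$. Apply (1) at a nearby point where $Z_s$ is split. There $F$ is a product of groups, each of which acts on one factor only, and the torus is acted on by translations. These properties are constant in $s$. Hence $Z_{s_0}$ is split.
\end{proof}

\subsection{Symplectic group actions}
Let $Y$ be primitive with $b_2(Y)\geq5$, and let $\Lambda_Y$, $\M_Y$, $\Delta_Y$ be as in Section \ref{sec prim}. Let a finite group $F$ act symplectically on $Y$, not necessarily faithfully. The invariant lattice $L=\Lambda_Y^F$ has signature $(3,\rk L-3)$, since its real span contains the plane of the period and a K\"ahler class. We allow $\rk L=3$ or $4$. Let $\Omega_L$, $\sC_L$ and $\sK_L$ be the parts of $\Omega$, $\sC$ and $\sK$ for $Y$ that lie in $L_\C$.

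For $\delta\in\Delta_Y$, the orthogonal projection $\bar\delta\in L_\Q$ is nonzero, because $\sK_L\neq\emptyset$. Its wall in $\sC_L$ is empty if $q(\bar\delta)\geq0$, and has real codimension $3$ otherwise. Put
\[
\Delta_L:=\{\bar\delta\mid\delta\in\Delta_Y,\ q(\bar\delta)<0\}.
\]
These vectors have bounded denominators. They have bounded squares too, as $q(\delta)\leq q(\bar\delta)<0$. By Theorem \ref{prim},
\begin{equation}\label{KL}
\sK_L=\sC_L\smallsetminus\bigcup_{\delta\in\Delta_L}\delta^\perp .
\end{equation}
The manifold $\sC_L$ is homotopy equivalent to $S^2$. So $\sK_L$ is connected and simply connected.

\begin{proposition}\label{equiv}
For each $z=(p,\kappa)\in\sK_L$, the member $Y_z$ of $\M_Y$ with period $p$ and K\"ahler class $\kappa$ can be given an $F$-action with the following properties.
\begin{enumerate}
\item Locally on $\sK_L$, the $Y_z$ are the fibers of a marked family with $F$-action over an open subset of $\Omega_L$. One of them is $Y$ with its given action.
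\item If one fiber of a marked family with fiberwise $F$-action is equivariantly isomorphic to some $Y_z$, then so is every fiber.
\item If $z$ and $z'$ lie over the same period, then $Y_z$ and $Y_{z'}$ are equivariantly bimeromorphic.
\item For all $\gamma$ in a finite index subgroup of $\Or(L)$, changing the marking of $Y_z$ by $\gamma\oplus\id_{L^\perp}$ gives $Y_{\gamma z}$ with its action.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar\rho:F\to\Mon(\M_Y)$ be the action on cohomology, and let $A_z$ be the group of automorphisms of $Y_z$ which act through $\bar\rho(F)$. A subgroup of finite index in $A_z$ fixes a K\"ahler class on the canonical resolution, which has no vector fields. So $A_z$ is finite \cite{Lie78}.

Compare the Kuranishi family of $Y_z$ with the same family re-marked by an element of $\bar\rho(F)$. By the last part of Proposition \ref{extend} and rigidity, every element of $A_{z'}$ for $z'$ near $z$ extends uniquely to the family over a fixed neighborhood of $p$ in $\Omega_L$. So the $A_z$ form a local system of finite groups on $\sK_L$, up to conjugation by marked automorphisms.

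Let $\sR$ be the set of pairs $(z,[\rho])$, where $\rho:F\to A_z$ lifts $\bar\rho$ and is taken up to conjugation by marked automorphisms. Then $\sR\to\sK_L$ is a finite covering. It is trivial because $\sK_L$ is simply connected. We define the actions by the sheet which passes through $Y$, and (1) follows.

A family as in (2), together with a continuous local choice of invariant K\"ahler classes, defines a continuous map to $\sR$. The sheet does not depend on the choice, since the invariant K\"ahler cone is convex. This gives (2).

For (4), the elements $\gamma\oplus\id$ that lie in $\Mon(\M_Y)$ come from a finite index subgroup of $\Or(L)$. They commute with $\bar\rho$, so they permute the finitely many sheets of $\sR$.

For (3), take a very general $b\in\Omega_L$ near $p$. By \eqref{KL} there is a single chamber over $b$, so the deformations of $Y_z$ and $Y_{z'}$ to $b$ are equivariantly isomorphic. By Proposition \ref{extend}, the isomorphism extends to an admissible map $\Phi$, which is equivariant over $\Omega_L$ by rigidity. Restrict $\Phi$ to a general disk in $\Omega_L$ through $p$. By Lemma \ref{neg}(1) it induces a bimeromorphic map of the central fibers.
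\end{proof}

\section{Monodromy and the Torelli theorem}\label{sec general}

We now prove Theorem \ref{main} in five steps. Parts (2), (3), (1) and (4) are obtained in Steps 2, 3, 4 and 5, respectively.

Passing to a cover of a factor does not decrease its second Betti number. So by Lemma \ref{split} we can write
\[
X=\widehat X/F,\qquad \widehat X=T\times\prod_{j=1}^r\Ind_{F_j}^FY_j,\qquad b_2(Y_j)\geq5 .
\]
Here the $Y_j$ represent the $F$-orbits of irreducible factors, $F_j$ is the stabilizer of $Y_j$, and $\Ind_{F_j}^FY_j\cong Y_j^{[F:F_j]}$ is the variety of $F_j$-equivariant maps $F\to Y_j$. The group $F$ preserves a symplectic form, so $F_j$ acts symplectically on $Y_j$.

Put $L_j=\Lambda_{Y_j}^{F_j}$ with its form $q_j$, and put $V=H^1(T,\Q)$. Then
\begin{equation}\label{decomp}
\Lambda_\Q=\Big(\bigwedge\nolimits^2V\Big)^F\oplus\bigoplus_jL_{j,\Q},\qquad v(x)=c\,\operatorname{Pf}(x_0)\prod_jq_j(x_j)^{m_j}
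\end{equation}
with $c\neq0$ and $m_j>0$. Let $\mathbf Z$ be the centralizer of $F$ in $\mathrm{GL}(V)$.

\medskip\noindent\emph{Step 1.} The homomorphism of $\Q$-groups
\begin{equation}\label{hom}
\mathbf Z\times\prod_j\big(\mathbb G_m\times\SO(L_j)\big)\longrightarrow\mathbf G
\end{equation}
is surjective, where $\mathbf G$ is the identity component of the algebraic group preserving $v$ up to a scalar.

\begin{proof}
Over $\C$, Schur's lemma decomposes $(\bigwedge^2V)^F$ into spaces of skew, symmetric and square matrices. These belong respectively to the orthogonal representations, the symplectic representations and the dual pairs of representations of $F$ in $V$. Accordingly, $\operatorname{Pf}$ is a product of powers of Pfaffians and determinants.

So $\Lambda_\C$ is a direct sum with one summand for each irreducible factor of $v$. Each factor is invariant under translation by exactly the sum of the other summands. The connected group $\mathbf G$ preserves each factor up to a scalar, and therefore preserves each summand.

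On $L_{j,\C}$ it acts by similitudes. On the spaces of matrices it acts by $A\mapsto BAB^t$ in the first two cases and by $A\mapsto BAC$ in the third, by the classical description of the linear maps preserving determinants and Pfaffians \cite{Fro97,MW60}. These maps come from $\mathbf Z$.
\end{proof}

By \eqref{decomp}, if $X$ is primitive then either $r=0$ or $\Lambda_\Q=L_{1,\Q}$. The decomposition does not depend on \eqref{hyp}, so in that case $b_2(X)\geq5$ implies \eqref{hyp}.

Let $\sC_T$ be the connected component, containing the given structure, of the space of $F$-invariant flat K\"ahler structures $(J,\omega)$ on the real torus underlying $T$. Let $\Omega_T$ be the set of complex structures which occur. Unitary representations of $F$ do not deform, so $\sC_T$ is an orbit of $\mathbf Z(\R)^\circ$.

In particular, each $J\in\Omega_T$ admits an invariant holomorphic symplectic form. The kernel of this form determines $J$, so $J$ is determined by the Hodge structure on $(\bigwedge^2V)^F$. By Step 1 we obtain
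\[
\Omega=\Omega_T\times\prod_j\Omega_{L_j},\qquad \sC=\sC_T\times\prod_j\sC_{L_j}.
\]
We set $\sK:=\sC_T\times\prod_j\sK_{L_j}$, which is connected.

\medskip\noindent\emph{Step 2.} Taking periods gives a bijection from the members of $\M$ with a K\"ahler class onto $\sK$.

\begin{proof}
For $z=((J,\omega),z_1,\dots,z_r)\in\sK$, we use Proposition \ref{equiv} to define
\[
X_z:=\Big(T_J\times\prod_j\Ind_{F_j}^FY_{j,z_j}\Big)\Big/F .
\]
By Proposition \ref{equiv}(1) and Section \ref{sub quot}, the $X_z$ are locally the fibers of families over open subsets of $\Omega$. They come with flat identifications $H^2(X_z,\Q)=\Lambda_\Q$, and one of them is $X$. As $\sK$ is connected, they are members of $\M$. By construction, $X_z$ carries a K\"ahler class such that the period of the pair is $z$.

By Section \ref{sub quot}, any other K\"ahler class on $X_z$ comes from invariant K\"ahler classes on the factors. It thus defines a point $z'\in\sK$, and $X_{z'}=X_z$.

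It remains to show that every member of $\M$ is some $X_z$. Consider a marked family over a ball, one of whose fibers has this form. The Galois cover of that fiber extends to a family with an $F$-action. By Lemma \ref{split}, this is locally a product of families on which $F$ acts as above.

For the irreducible factors we apply Proposition \ref{equiv}(2). For the torus factor, the action on the real torus is determined up to translation by its linear part and a class in the finite group $H^1(F,T)$. Both are constant, so only $J\in\Omega_T$ varies. Hence all fibers have the required form.
\end{proof}

Let $\Delta\subset\Lambda^\vee$ consist of the primitive multiples of the forms $q_j(\delta,\cdot)$ with $\delta\in\Delta_{L_j}$. By \eqref{KL}, the set $\sC\smallsetminus\sK$ is the locally finite union of their walls. The group $\Mon(\M)$ preserves $\sK$ and $\sC$. It therefore permutes the walls and preserves $\Delta$. This proves (2), except for the finiteness of the number of orbits, which follows in Step 4.

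\medskip\noindent\emph{Step 3.} Part (3) holds.

\begin{proof}
The families of Step 2 are charts of $\M$ on which $P$ is an open embedding. Fix $p\in\Omega$. By Step 2, the K\"ahler cones of the members of $P^{-1}(p)$ are disjoint, open and convex, and they cover the complement of the walls in $\sC_p$. So they are exactly the chambers. In particular, $P$ is surjective, and it is injective over the dense set of periods which meet no wall. Hence two points of $\M$ are inseparable if and only if they have the same period.
\end{proof}

\medskip\noindent\emph{Step 4.} The group $\Mon(\M)$ has finite index in $\Aut(\Lambda,v)$.

\begin{proof}
An integral element $\gamma\in\mathbf Z(\R)^\circ$ which fixes the class in $H^1(F,T)$ lifts to an affine automorphism of the real torus commuting with $F$. So it gives an equivariant isomorphism $T_J\cong T_{\gamma J}$. Combined with Proposition \ref{equiv}(4), this shows that $\Mon(\M)$ contains the image of an arithmetic subgroup under \eqref{hom}.

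By Step 1 and Borel's theorem \cite[Theorem 4.1]{PR94}, this image is an arithmetic subgroup of $\mathbf G$. It thus has finite index in $\Aut(\Lambda,v)$.
\end{proof}

In particular, $\Mon(\M)$ contains a finite index subgroup $\Gamma_j\subset\Or(L_j)$ acting trivially on the other summands. The vectors of a given nonzero square in a lattice form finitely many orbits under such a group. So $\Delta/\Mon(\M)$ is finite.

\medskip\noindent\emph{Step 5.} Part (4) holds.

\begin{proof}
The members of a fiber are bimeromorphic by Proposition \ref{equiv}(3). For the finiteness statement, fix $L=L_j$ and $p\in\Omega_L$. It suffices to show that the stabilizer of $p$ in $\Gamma_j$ has finitely many orbits of chambers, since members in one orbit differ only by their markings. The relevant wall classes lie in $N=L_\Q\cap\Pi_p^\perp$ and have bounded squares and denominators.

If $N$ is negative definite, there are only finitely many of them.

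Suppose $N$ is degenerate, with radical spanned by $e\in\partial\sC_p$. The chambers correspond to those of an arrangement in the affine space $\{\ell\in N_\R^\vee\mid\ell(e)=1\}$. The arrangement is locally finite, as the wall classes have finitely many images in $N/\Q e$. The elements $\exp(e\wedge y)\in\Gamma_j$ with $y\in N$ act cocompactly on this space by translations.

Suppose finally that $N$ is hyperbolic. Every chamber meets $N_\R$, by orthogonal projection. The stabilizer acts on the positive cone of $N_\R$ as an arithmetic group, so this cone is covered by the translates of a rational polyhedral cone. Only finitely many walls meet the latter inside the positive cone \cite[Proposition 3.4]{MY15}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
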